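\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def \N {\mathbb{N}}
\def \Z {\mathbb{Z}}
\def \CF {\mathcal{CF}}
\def \MCF {\mathcal{MCF}}
\def \cC {\mathcal{C}}
\def \cR {\mathcal{R}}
\def \bg {\mathbf{g}}
\def \bh {\mathbf{h}}
\def \bt {\mathbf{t}}
\def \bx {\mathbf{x}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Amenable groups and torsion groups with\\ poly-context-free word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finitely generated group is \emph{poly-context-free} if its word problem is a finite intersection of context-free languages. Brough conjectured that every soluble poly-context-free group is virtually abelian.

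We prove this conjecture, for all amenable groups in place of soluble ones, and for multiple context-free languages in place of context-free ones. We also show that a poly-context-free torsion group is finite.

Both results come from counting relations between group elements of bounded length. The counting shows that an amenable or torsion subgroup of a poly-context-free group, whether finitely generated or not, has only polynomially many elements in a ball of the ambient group.
\end{abstract}

\section{Introduction}

Let $G$ be a group generated by a finite set $X$. The words over $X\cup X^{-1}$ that are equal to $1$ in $G$ form a language $W(G,X)$, called the \emph{word problem} of $G$. One would like to know, for each natural class of languages, which groups have their word problem in that class. The regular languages give the finite groups, by a theorem of Anisimov \cite{Ani}. The context-free languages give the virtually free groups, by work of Muller and Schupp \cite{MS} and Dunwoody \cite{Dun}.

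Following Brough \cite{Bro}, we say that an intersection of $k$ context-free languages is \emph{$k$-$\CF$}, or \emph{poly-$\CF$} when the value of $k$ does not matter, and we apply the same terms to groups with such a word problem. Brough conjectured that the poly-$\CF$ groups are exactly the finitely generated groups which virtually embed in a direct product of finitely many free groups \cite[Conjecture~4.2]{Bro}. For soluble groups, this predicts that only the virtually abelian ones are poly-$\CF$ \cite[Conjecture~5.1]{Bro}.

Using semilinear sets and a structure theorem obtained with Holt \cite{BH}, Brough confirmed this prediction for polycyclic, metabelian and torsion-free soluble groups. Her main theorem \cite[Theorem~5.2]{Bro} says that a soluble counterexample must contain a finitely generated extension of an infinite torsion group by a group of a restricted kind. She left that case open, and as far as we know it has remained so. D'Angeli, Matucci, Perego and Rodaro \cite[Corollary~6.4]{DMPR} treated the soluble transition groups of context-free graphs, conditionally on a conjecture about finite subgroups. In other directions, poly-$\CF$ groups have been studied by means of multipass automata \cite{CCFST}, Rodaro \cite{Rod} proved a version of the general conjecture for languages accepted by quasi-transitive tree-like inverse graphs, and Bondarenko \cite{Bon} showed that certain lattices in products of trees are not poly-$\CF$.

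A different extension of the context-free languages is the class of \emph{multiple context-free} ($\MCF$) languages \cite{SMFK}. Free abelian groups of finite rank have $\MCF$ word problem, by results of Salvati \cite{Sal} and Ho \cite{Ho}, and Gilman, Kropholler and Schleimer \cite{GKS} showed that a virtually nilpotent $\MCF$ group is virtually abelian. We treat the two extensions together, by calling a finite intersection of $\MCF$ languages \emph{poly-$\MCF$}.

Our main result (Theorem~\ref{main}) is that \emph{a finitely generated amenable group is poly-$\MCF$ if and only if it is virtually abelian}. Since soluble groups are amenable, this proves Brough's conjecture on soluble groups. It also classifies the amenable $\MCF$ groups, and shows that no group of intermediate growth is poly-$\MCF$. Torsion groups need not be amenable, and we deal with them separately: \emph{every torsion subgroup of a poly-$\CF$ group is locally finite} (Theorem~\ref{burnside}). We do not settle Brough's conjecture for arbitrary groups; Section~\ref{open} says what is left.

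The idea is as follows. Cut a word into $m$ blocks of length $n$. Membership of a poly-$\MCF$ language can be certified by $O(m)$ tests, each of which looks at a bounded number of blocks, and a certificate can be specified with $O(\log n)$ bits per block. When the language is a word problem, the group element in a block is determined by the certificate and the few blocks with which it shares a test. Hence a set of elements of length at most $n$ satisfies few relations, as soon as its size exceeds a fixed polynomial in $n$. Subsets of amenable or torsion groups satisfy too many.

Exchanging parts of derivations after a pigeonhole argument is an old technique. It underlies the interchange lemma of Ogden, Ross and Winklmann \cite{ORW} and the substitution lemma for $\MCF$ languages of Duncan, Elder, Frenkel and Lyu \cite{DEFL}. What we need in addition is an exchange that is valid in several unrelated grammars at once. The route through polynomial growth and Gromov's theorem was used for counter languages by Holt, Owens and Thomas \cite{HOT} and by Elder, Kambites and Ostheimer \cite{EKO}. Our bound on relations is a weak form of the rapid decay property, and we use it in the way that rapid decay is used to show that amenable groups with that property have polynomial growth \cite{Jol}.

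Section~\ref{background} collects the definitions and the known results that we use. In Section~\ref{language} we construct the certificates (Proposition~\ref{cert}). In Section~\ref{group} we apply them to word problems, obtaining the two counting results (Theorems~\ref{count} and~\ref{torsioncount}), and we dispose of nilpotent groups. The classification theorems are deduced in Section~\ref{final}.

\section{Background and notation}\label{background}

\subsection{Notation}

We write $\N$ for the positive integers and $\N_0$ for $\N\cup\{0\}$. The positions of a word $w$ are numbered from $1$. If $I$ is a set of consecutive positions, then $w[I]$ is the subword occupying them.

In a group $G$ with a fixed finite generating set, $B(n)$ denotes the set of elements of length at most $n$. For a finite subset $T$ of $G$ and $m\in\N$, we put
\[ N_m(T) = \left|\{(g_1,\ldots,g_m)\in T^m \mid g_1\cdots g_m = 1\}\right|. \]

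\subsection{Multiple context-free languages}\label{mcf}

A \emph{multiple context-free grammar} over an alphabet $\Sigma$ has finitely many nonterminals $A$, each with a \emph{dimension} $d(A)\in\N$, including a start symbol of dimension $1$. It has finitely many rules, each of the form
\begin{equation}\label{rule}
A(s_1,\ldots,s_{d(A)}) \leftarrow A_1(\bx_1),\ldots,A_q(\bx_q) \qquad (q\geq 0).
\end{equation}
Here $\bx_i$ is a list of $d(A_i)$ variables, and all these variables are distinct. The $s_j$ are words in the variables and the letters of $\Sigma$, and each variable occurs exactly once in $s_1\cdots s_{d(A)}$. (Allowing variables to be omitted gives the same class of languages \cite[Lemma~2.2]{SMFK}.) We call $A$ the \emph{head} of the rule.

A \emph{derivation tree} is a finite ordered rooted tree whose nodes are labelled by rules, in such a way that a node labelled by \eqref{rule} has $q$ children, with heads $A_1,\ldots,A_q$. Each node yields a tuple of words over $\Sigma$, obtained by substituting the tuples yielded by its children for $\bx_1,\ldots,\bx_q$. The language of the grammar consists of the words yielded at the root of a derivation tree whose root is headed by the start symbol. Such a language is called $\MCF$. The context-free grammars are the case in which every dimension is $1$.

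Variables are neither copied nor deleted, so each position of the derived word comes from one occurrence of a letter in the rule at one node. We say that this node \emph{writes} the position.

Substituting a rule with head $A_i$ for $A_i(\bx_i)$ in \eqref{rule} gives another expression of the form \eqref{rule}. A \emph{composite rule} is an expression obtained from the rules of the grammar by zero or more such substitutions, considered up to renaming of variables. Any word that can be derived using composite rules is in the language of the grammar.

We need the following standard facts. A subset of $\N_0^s$ is \emph{semilinear} if it is a finite union of translates of finitely generated submonoids. The \emph{Parikh image} of a language over $\{y_1,\ldots,y_s\}$ is the set of vectors in $\N_0^s$ which count the occurrences of each letter in one of its words.

\begin{proposition}\label{facts}
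\mbox{}
\begin{enumerate}
\item {\rm \cite{SMFK}} The $\MCF$ languages, like the context-free languages, are closed under inverse homomorphisms and under intersection with regular languages.
\item {\rm \cite{VWJ}} The Parikh image of an $\MCF$ language is semilinear.
\item {\rm \cite{GS}} A finite intersection of semilinear sets is semilinear.
\end{enumerate}
\end{proposition}

Inverse homomorphisms commute with intersections. So by (i), each of the properties $k$-$\CF$, $\MCF$ and poly-$\MCF$ of a group is independent of the finite generating set and is inherited by finitely generated subgroups.

\subsection{Graphs}

Our graphs have no loops or multiple edges. A graph on $\{1,\ldots,m\}$ is \emph{non-crossing} if it has no two edges $\{i,i'\}$ and $\{j,j'\}$ with $i<j<i'<j'$. The first part of the next lemma is Tur\'an's theorem, and the second is the usual bound for outerplanar graphs.

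\begin{lemma}\label{graphs}
\mbox{}
\begin{enumerate}
\item A graph with $m$ vertices and average degree at most $\delta$ has a set of at least $m/(\delta+1)$ pairwise non-adjacent vertices.
\item A non-crossing graph with $m$ vertices has at most $2m$ edges.
\end{enumerate}
\end{lemma}

\subsection{Growth and amenability}

Recall that soluble groups, groups of subexponential growth, and subgroups of amenable groups are all amenable. Amenability enters our proofs only through Kesten's criterion.

\begin{theorem}\label{kesten}{\rm \cite{Kes}}
If $T=T^{-1}$ is a non-empty finite subset of an amenable group, then $\limsup_{m\to\infty} N_m(T)^{1/m} = |T|$.
\end{theorem}

\begin{theorem}\label{gromov}{\rm \cite{Gro}}
A finitely generated group in which $|B(n)|$ is bounded by a polynomial in $n$ is virtually nilpotent.
\end{theorem}

\section{Poly-$\MCF$ languages}\label{language}

In this section we show that the words of a given length in a poly-$\MCF$ language can be covered by a small number of subsets of the language, each defined by local conditions.

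\subsection{Certificates}

Fix $m,n\in\N$, and divide the positions $1,\ldots,mn$ into $m$ consecutive \emph{blocks} of length $n$, numbered $1,\ldots,m$. A \emph{segment} is a non-empty set of consecutive positions inside one block.

A \emph{test} is a tuple $(R;I_1,\ldots,I_p)$, where $p\geq 1$, the $I_l$ are segments, and $R\subseteq(\Sigma^*)^p$ is a relation of arity $p$. A word $w\in\Sigma^{mn}$ \emph{passes} the test if
\[ (w[I_1],\ldots,w[I_p])\in R, \]
and it passes a set of tests if it passes each of them. A test \emph{meets} the blocks that contain its segments. A set of tests \emph{links} two distinct blocks if one of its tests meets both. The linked pairs are the edges of the \emph{link graph} of the set, a graph on $\{1,\ldots,m\}$.

\begin{proposition}\label{cert}
Let $L\subseteq\Sigma^*$ be an $\MCF$ language. There exist $c\in\N$ and a finite set $\cR$ of relations, each of arity at most $c$, with the following property. For all $m,n\in\N$ there is a family $\cC(m,n)$ of sets of tests with relations in $\cR$, called \emph{certificates}, such that:
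\begin{enumerate}
\item a word in $\Sigma^{mn}$ is in $L$ if and only if it passes some certificate;
\item there are at most $(cn)^{cm}$ certificates, each with at most $cm$ tests.
\end{enumerate}
If $L$ is context-free, we can also arrange that the link graph of every certificate is non-crossing.
\end{proposition}

\begin{proof}
Fix a grammar for $L\cap\Sigma^+$. If $L$ is context-free, take a context-free grammar in Chomsky normal form. Suppose that every dimension is at most $d$, and that every rule has at most $q$ nonterminals on its right and at most $\ell$ occurrences of letters of $\Sigma$.

Let $w\in L\cap\Sigma^{mn}$ and choose a derivation tree for $w$. We shall cut the tree into $O(m)$ parts and make a test from each part that writes anything.

Let $M_0$ be the set of nodes which write the first position of a block, so that $|M_0|\leq m$. The paths from the root to the nodes of $M_0$ form a subtree with at most $m$ leaves, so at most $m-1$ nodes have two or more children in this subtree. \emph{Mark} these branching nodes, the nodes of $M_0$, and the root. There are at most $2m$ marked nodes, and the lowest common ancestor of any two marked nodes is marked.

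A \emph{part} is either a single marked node or a \emph{component}, by which we mean a connected component of the forest formed by the unmarked nodes. The top node of a component has a marked parent, so there are at most $N=2(q+1)m$ parts. At most one marked node has its parent in a given component, since the lowest common ancestor of two such nodes would be a marked node lying in the component.

Composing the rules in a part gives one composite rule. We divide the letters of $\Sigma$ in this rule into non-empty words $u_1,\ldots,u_p$, listed from left to right, as follows.
\begin{itemize}
\item For a marked node, the $u_l$ are the individual letters, so $p\leq\ell$.
\item For a component, the $u_l$ are the maximal subwords of the $s_j$ in \eqref{rule} which contain no variable. The composite rule has at most one nonterminal on its right, hence at most $d$ variables, so $p\leq 2d$.
\end{itemize}
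Each $u_l$ occupies a set $I_l$ of consecutive positions of $w$, and each $I_l$ is a segment. This is clear for a marked node. For a component, it holds because no node of a component writes the first position of a block. As we run over all the parts, the segments $I_l$ partition the positions of $w$.

Replace $u_1,\ldots,u_p$ in the composite rule by placeholders, and call the result the \emph{shape} of the part. There are at most $p_0=\max(\ell,2d)$ placeholders, so all shapes belong to a finite set $\Theta$ which depends only on the grammar. For a shape $\theta$ with $p\geq1$ placeholders, let $R_\theta$ be the set of $p$-tuples of words whose substitution for the placeholders turns $\theta$ into a composite rule. Let $\cR$ be the set of these relations. The certificate of $w$ consists of the tests $(R_\theta;I_1,\ldots,I_p)$, one for each part with $p\geq 1$. We let $\cC(m,n)$ be the set of certificates obtained in this way from words in $L\cap\Sigma^{mn}$.

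By construction, $w$ passes its own certificate. Suppose that $w'\in\Sigma^{mn}$ also passes it. Contract each part to a single node labelled by its composite rule, and then replace every $u_l=w[I_l]$ by $w'[I_l]$. The new labels are composite rules with the same shapes as before, so they form a derivation. The words $w'[I_l]$ appear in the derived word in the same order as the words $w[I_l]$ did in $w$. Hence the derived word is $w'$, and $w'\in L$. This proves (i).

For (ii), note that the contracted tree, labelled by shapes, determines the order in which the placeholders appear in the derived word. Together with the lengths $|u_l|$, it therefore determines the certificate. A shape specifies the number of children of its node, so the labelled tree is determined by the list of its shapes in preorder, and there are at most $(|\Theta|+1)^N$ such lists. There are at most $p_0N$ lengths, each in $\{1,\ldots,n\}$. Thus
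\[ |\cC(m,n)|\leq(|\Theta|+1)^N n^{p_0N}, \]
and any $c\geq\max\bigl(|\Theta|+1,\,2(q+1)p_0\bigr)$ has the required properties.

Finally, suppose that the grammar is in Chomsky normal form. A marked node writes at most one position, so its test links nothing. If a component links blocks $i<i'$, then its composite rule has the form $A(uxv)\leftarrow A'(x)$, with $u$ in block $i$ and $v$ in block $i'$. The positions between $u$ and $v$ are exactly those written in the subtree rooted at the marked child of the component. Suppose that another component writes a position in a block $j$ with $i<j<i'$. Then it has a node in that subtree. Being connected and unmarked, it lies entirely in the subtree, and so it writes nothing in any block $j'>i'$. Hence the link graph is non-crossing.
\end{proof}

\subsection{Joint certificates}\label{joint}

Now let $L=L_1\cap\ldots\cap L_k$, with each $L_i$ an $\MCF$ language. By enlarging $c$ and $\cR$, we may use the same $c$ and $\cR$ in Proposition~\ref{cert} for all the $L_i$. A \emph{joint certificate} is a set of tests $C=C_1\cup\ldots\cup C_k$, where $C_i$ is a certificate for $L_i$.

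\begin{corollary}\label{jointcert}
For all $m,n\in\N$, the following hold.
\begin{enumerate}
\item A word in $\Sigma^{mn}$ is in $L$ if and only if it passes some joint certificate.
\item There are at most $(cn)^{ckm}$ joint certificates, each with at most $kcm$ tests.
\item The link graph of a joint certificate has average degree at most $kc^3$. If every $L_i$ is context-free, then it has average degree at most $4k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (i) and (ii) are immediate from Proposition~\ref{cert}. Each test links at most $c^2/2$ pairs of blocks, so the link graph has at most $kc^3m/2$ edges. In the context-free case it is a union of $k$ non-crossing graphs, and has at most $2km$ edges by Lemma~\ref{graphs}(ii).
\end{proof}

\section{Poly-$\CF$ and poly-$\MCF$ groups}\label{group}

Throughout this section, $G$ is a poly-$\MCF$ group with finite generating set $X$. Let $\Sigma$ consist of $X\cup X^{-1}$ and one further letter representing the identity. By Proposition~\ref{facts}(i), the words over $\Sigma$ which represent $1$ form a language
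\[ W=L_1\cap\ldots\cap L_k \]
with each $L_i$ an $\MCF$ language. When $G$ is $k$-$\CF$, we take the $L_i$ to be context-free. We fix $c$, $\cR$ and the joint certificates for $W$ as in Section~\ref{joint}.

Given $n\in\N$, the extra letter allows us to choose, for each $g\in B(n)$, a word $\hat g\in\Sigma^n$ representing $g$. We say that a tuple $(g_1,\ldots,g_m)\in B(n)^m$ passes a test if the word $\hat g_1\cdots\hat g_m$ does. So a tuple has product $1$ if and only if it passes some joint certificate.

The next observation is the point at which we use the fact that $W$ is the word problem of a group.

\begin{lemma}\label{exchange}
Suppose that $(g_1,\ldots,g_m)\in B(n)^m$ passes a joint certificate $C$. Let $h\in B(n)$, and suppose that the tuple obtained by changing the $j$-th entry to $h$ passes every test in $C$ that meets block $j$. Then $h=g_j$.
\end{lemma}

\begin{proof}
The other tests are unaffected by the change, so both tuples pass $C$. Both therefore have product $1$, and we can cancel the entries they have in common.
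\end{proof}

\subsection{Counting relations}

\begin{theorem}\label{count}
Let $G$ be a poly-$\MCF$ group. There exist $a\in\N$ and $\epsilon>0$ such that
\[ N_m(T)\leq\left((an)^a\,|T|^{1-\epsilon}\right)^m \]
for all $m,n\in\N$ and all non-empty $T\subseteq B(n)$. If $G$ is $k$-$\CF$, then we may take $\epsilon=1/(4k+1)$.
\end{theorem}

\begin{proof}
Let $\epsilon=1/(kc^3+1)$, or $\epsilon=1/(4k+1)$ if $G$ is $k$-$\CF$. Fix a joint certificate $C$. By Corollary~\ref{jointcert}(iii) and Lemma~\ref{graphs}(i), there is a set $J$ of at least $\epsilon m$ blocks, no two of which are linked by $C$.

Suppose that $\bg=(g_1,\ldots,g_m)$ and $\bh=(h_1,\ldots,h_m)$ in $T^m$ both pass $C$ and agree outside $J$. Let $j\in J$, and change the $j$-th entry of $\bg$ to $h_j$. A test in $C$ which meets block $j$ meets no other block in $J$. It therefore reads the same words in the changed tuple as in $\bh$, and so it is passed. By Lemma~\ref{exchange}, $h_j=g_j$. As $j\in J$ was arbitrary, $\bg=\bh$.

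Thus at most $|T|^{m-|J|}\leq|T|^{(1-\epsilon)m}$ tuples in $T^m$ pass $C$. Every tuple counted by $N_m(T)$ passes one of at most $(cn)^{ckm}$ joint certificates, so we may take $a=ck$.
\end{proof}

The use of the set $J$ here is the familiar independent set bound for codes in which each symbol can be recovered from its neighbours in a graph; see for example \cite{Maz}.

\subsection{Products of finite order}

For poly-$\CF$ groups we can also use the fact that links do not cross. In a word of the form $(\hat t_1\cdots\hat t_r)^e$, with $r$ large compared with $k$, this prevents most blocks from being compared with another copy of themselves.

\begin{theorem}\label{torsioncount}
Let $G$ be a $k$-$\CF$ group and let $r=8k+1$. There is a polynomial $P$ such that, for all $n\in\N$ and $T\subseteq B(n)$, at most $P(n)|T|^{r-1}$ tuples $(t_1,\ldots,t_r)\in T^r$ have a product of finite order.
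\end{theorem}

\begin{proof}
Let $\bt=(t_1,\ldots,t_r)\in T^r$ have a product of finite order $e$. Let $\bt^e$ be the tuple of length $m=re$ formed by repeating $\bt$. It has product $1$, so we can choose a joint certificate $C=C_1\cup\ldots\cup C_k$ which it passes. For $1\leq p\leq e$ and $1\leq j\leq r$, we say that block $(p-1)r+j$ has \emph{period} $p$ and \emph{index} $j$.

We first find a block which is involved in few tests and is linked to no block of the same index. Put $D=2kc^2$. There are at most $kcm$ tests in $C$, each meeting at most $c$ blocks, so fewer than $m/2$ blocks are met by more than $D$ tests.

Next fix $i$, and consider the pairs of blocks of equal index which are linked by $C_i$. Send each such pair to the pair of periods $p<p'$ of its two blocks. This map is injective, since two pairs with the same periods and with indices $j<j'$ would cross:
\[ (p-1)r+j<(p-1)r+j'<(p'-1)r+j<(p'-1)r+j'. \]
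Its image is a non-crossing graph on $\{1,\ldots,e\}$, since if two pairs of periods cross then so do the corresponding pairs of blocks. By Lemma~\ref{graphs}(ii), there are at most $2e$ such pairs for each $i$. So at most $4ke<m/2$ blocks are linked by $C$ to a block of the same index.

We can therefore choose a block $b$ which is met by at most $D$ tests in $C$ and is not linked to any block of the same index. Define the \emph{record} of a test $(R;I_1,\ldots,I_s)$ to consist of $R$ and, for each $l$, the index of the block containing $I_l$ and the first and last positions of $I_l$ within that block. Periods are not recorded. Define the \emph{profile} of $\bt$ to consist of the index of $b$ and the set of records of the tests in $C$ which meet $b$. The number of possible profiles is at most
\[ P(n)=r\left(1+|\cR|(rn^2)^c\right)^D, \]
which does not depend on $e$.

Suppose that $\bt'=(t'_1,\ldots,t'_r)\in T^r$ has a product of finite order $e'$, and has the same profile as $\bt$. Let $j$ be the index in this profile, and suppose that $t'_i=t_i$ for all $i\neq j$. In $\bt^e$, change the entry in block $b$, and no other entry, to $t'_j$.

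Consider a test in $C$ which meets $b$. Any of its segments which lies in a block of index $j$ lies in $b$ itself, by the choice of $b$, and so now reads part of $\hat t'_j$. A segment in a block of index $i\neq j$ reads part of $\hat t_i=\hat t'_i$. Since the profiles agree, some test with the same record is passed by $(\bt')^{e'}$. The two tests have the same relation and read the same words, so our test is passed by the changed tuple. Lemma~\ref{exchange} now gives $t'_j=t_j$.

Hence a tuple with a given profile is determined by $r-1$ specified entries. There are at most $|T|^{r-1}$ tuples with each profile, and the theorem follows.
\end{proof}

\subsection{Nilpotent groups}

The following is known for poly-$\CF$ groups \cite{HOT}, \cite[Proposition~4.3]{Bro} and for $\MCF$ groups \cite{GKS}. The semilinearity argument used there, which goes back to \cite{HRRT}, applies equally to poly-$\MCF$ groups. We include it for completeness.

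\begin{proposition}\label{nilpotent}
A virtually nilpotent poly-$\MCF$ group is virtually abelian.
\end{proposition}

\begin{proof}
Suppose that $G$ is virtually nilpotent but not virtually abelian. Being finitely generated, $G$ has a torsion-free nilpotent subgroup $H$ of finite index, and $H$ is not abelian. Choose $f$ in the second centre of $H$ but not in its centre, and $g\in H$ with $h=f^{-1}g^{-1}fg\neq1$. Then $h$ is central in $H$ and has infinite order, and $f^{-p}g^{-p}f^pg^p=h^{p^2}$ for all $p\in\N_0$.

Let $\phi$ be a homomorphism taking five letters $y_1,\ldots,y_5$ to words representing $f^{-1},g^{-1},f,g,h^{-1}$ respectively. By Proposition~\ref{facts}, each language $\phi^{-1}(L_i)\cap y_1^*\cdots y_5^*$ has semilinear Parikh image. A word in $y_1^*\cdots y_5^*$ is determined by its letter counts, so the intersection of these images is
\[ E=\{(p_1,\ldots,p_5)\in\N_0^5\mid f^{-p_1}g^{-p_2}f^{p_3}g^{p_4}h^{-p_5}=1\}. \]
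Thus $E$ is semilinear. So is its intersection with the set defined by $p_1=p_2=p_3=p_4$, and so is the projection of that intersection to the last coordinate. But this projection is the set of squares, which is infinite and contains no infinite arithmetic progression, a contradiction.
\end{proof}

\section{Amenable groups and torsion groups}\label{final}

We first state what the counting results give for subgroups. The subgroups need not be finitely generated, and $B(n)$ is the ball in the ambient group.

\begin{theorem}\label{relative}
Let $G$ be a poly-$\MCF$ group. There is a polynomial $Q$ such that
\[ |H\cap B(n)|\leq Q(n) \]
for every amenable subgroup $H$ of $G$ and every $n\in\N$. If $G$ is poly-$\CF$, then $Q$ can be chosen so that this also holds for every torsion subgroup $H$.
\end{theorem}

\begin{proof}
Let $T=H\cap B(n)$, so that $1\in T=T^{-1}$. If $H$ is amenable, then Theorems~\ref{kesten} and~\ref{count} give
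\[ |T|=\limsup_{m\to\infty}N_m(T)^{1/m}\leq(an)^a|T|^{1-\epsilon}, \]
and hence $|T|\leq(an)^{a/\epsilon}$.

If $G$ is poly-$\CF$ and $H$ is a torsion group, then every tuple in $T^r$ has a product of finite order. Theorem~\ref{torsioncount} gives $|T|^r\leq P(n)|T|^{r-1}$, and hence $|T|\leq P(n)$. Neither bound depends on $H$.
\end{proof}

\begin{theorem}\label{main}
For a finitely generated amenable group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is poly-$\CF$.
\item $G$ is $\MCF$.
\item $G$ is poly-$\MCF$.
\item $G$ is virtually abelian.
\end{enumerate}
Moreover, for $k\in\N$, the group $G$ is $k$-$\CF$ if and only if it is virtually $\Z^d$ for some $d\leq k$.
\end{theorem}

\begin{proof}
Each of (i) and (ii) implies (iii). If (iii) holds, then $G$ has polynomial growth, by Theorem~\ref{relative} with $H=G$. So $G$ is virtually nilpotent by Theorem~\ref{gromov}, and (iv) follows from Proposition~\ref{nilpotent}.

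The remaining statements now follow from known results. The group $\Z^d$ is $\MCF$ \cite{Ho}, and this property passes to finite index overgroups \cite{GKS}, so (iv) implies (ii). The group $\Z^d$ is $k$-$\CF$ precisely when $d\leq k$ \cite[Lemma~4.6]{Bro}, and being $k$-$\CF$ passes to finite index subgroups and overgroups \cite[Proposition~2.5]{Bro}. This shows that (iv) implies (i), and gives the last assertion.
\end{proof}

In particular, Conjecture~5.1 of \cite{Bro} is true, and the undecided alternative in \cite[Theorem~5.2]{Bro} never occurs.

\begin{corollary}\label{soluble}
Every soluble poly-$\CF$ group is virtually abelian.
\end{corollary}

\begin{corollary}
Every finitely generated subgroup of a poly-$\MCF$ group is either virtually abelian or non-amenable. In particular, no such subgroup has intermediate growth.
\end{corollary}

The second half of Theorem~\ref{relative} answers the general Burnside problem within the class of poly-$\CF$ groups.

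\begin{theorem}\label{burnside}
Every torsion subgroup of a poly-$\CF$ group is locally finite. In particular, a poly-$\CF$ torsion group is finite.
\end{theorem}

\begin{proof}
Let $H$ be a finitely generated torsion subgroup of a poly-$\CF$ group. Then $H$ is itself poly-$\CF$, so it has polynomial growth by Theorem~\ref{relative}, and is virtually nilpotent by Theorem~\ref{gromov}. A finitely generated nilpotent torsion group is finite, so $H$ is finite.
\end{proof}

\subsection{Some examples}

In \cite[Section~5.1]{Bro}, Brough shows that a certain central extension of $C_p\wr\Z$ is not poly-$\CF$, and leaves undecided its quotients by subgroups of the central kernel. Each of these quotients is soluble and maps onto $C_p\wr\Z$, so it is not virtually abelian. By Theorem~\ref{main}, none of them is even poly-$\MCF$.

The next example uses Theorem~\ref{relative} for a subgroup which is not finitely generated. It extends \cite[Propositions~4.7 and~4.8]{Bro}, and needs no element of infinite order in the top group.

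\begin{proposition}
Let $A$ and $K$ be finitely generated groups, with $A$ non-trivial and $K$ infinite. Then the restricted wreath product $A\wr K$ is not poly-$\MCF$.
\end{proposition}

\begin{proof}
Choose a finite generating set for $A\wr K$ which contains an element $x\in A\setminus\{1\}$ and a generating set for $K$. Let $y_1\cdots y_n$ be a geodesic word in the generators of $K$. Its prefixes represent distinct elements, so the $2^n$ elements
\[ y_1x^{\delta_1}y_2x^{\delta_2}\cdots y_nx^{\delta_n}(y_1\cdots y_n)^{-1}\qquad(\delta_i\in\{0,1\}) \]
are distinct. They lie in $B(3n)$, and in the abelian subgroup generated by the $K$-conjugates of $x$. Since $n$ is arbitrary, the conclusion of Theorem~\ref{relative} fails.
\end{proof}

\subsection{What remains open}\label{open}

Theorems~\ref{main} and~\ref{burnside} establish the general conjecture \cite[Conjecture~4.2]{Bro} for amenable groups and for torsion groups. We have not been able to prove it in full, nor to show that a poly-$\CF$ group with no non-abelian free subgroup is virtually abelian.

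Theorem~\ref{count} alone cannot give the full conjecture. The group $\Z^2*\Z$, which the conjecture predicts is not poly-$\CF$, is $\MCF$ by \cite{Sal} and \cite{KS}, and so it satisfies the conclusion of that theorem for some $\epsilon>0$.

Brough also conjectured that the finite subgroups of a poly-$\CF$ group have bounded order \cite[Conjecture~5.3]{Bro}. Theorem~\ref{relative} shows that a finite subgroup contained in $B(n)$ has order at most $Q(n)$, but we do not obtain a bound independent of $n$.

\end{document}
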